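\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Particular Case B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ev}{\mathrm{ev}}

\title{Higher weight syzygies of Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the exact order of growth, in $p$, of the power needed for every ample line bundle on every Kummer variety to satisfy property $N_p^r$ in characteristic zero.
\end{abstract}
\maketitle

\section{Introduction}
Let $K_X=X/\{\pm1\}$ be the Kummer variety of an abelian variety $X$, and let $A$ be an ample line bundle on $K_X$. Sasaki (\cite{Sa}) and Khaled (\cite{Kh}) found that a small power of $A$, the same in all dimensions, gives a projectively normal embedding defined by quadrics. Tirabassi (\cite{Ti}) showed that such uniform powers exist for syzygies of any order. In this paper we determine how fast they have to grow.

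Recall the terminology. If $L$ is an ample and globally generated line bundle on a projective variety $Z$, the ring $R_L=\bigoplus_h H^0(Z,L^{\otimes h})$ has a minimal free resolution $E_\bullet$ over $S_L=\operatorname{Sym}H^0(Z,L)$, with $E_i=\bigoplus_l S_L(-a_{il})$.

\begin{dfn}[\cite{Gr,Pa}]
The bundle $L$ has \emph{property $N_p^r$} if $a_{il}\le i+1+r$ for all $i\le p$ and all $l$. Property $N_p^0$ is called $N_p$.
\end{dfn}

In characteristic zero, \cite[Theorem A]{Ti} says that
\begin{equation}\label{tir}
A^{\otimes n}\text{ satisfies }N_p^r\quad\text{if}\quad (r+1)n\ge p+2 .
\end{equation}
For $r=0$ the main theorem of Caucci's paper \cite{Ca}, which we shall not use, lowers the bound to $2n>p+2$. These bounds are linear in $p$. So are those of Pareschi and Pareschi--Popa for abelian varieties (\cite{Pa,PP}) and that of Bruns--Conca--R\"omer for Veronese varieties (\cite{BCR}).

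On a \emph{fixed} variety more is true. Park (\cite{Pk}), proving a conjecture of Ein--Lazarsfeld (\cite{EL}), showed that $N_p^r$ holds for the $n$-th power of an ample line bundle when $n\gg0$ and $p\le Cn^{r+1}$. His constant depends on the polarized variety: already on $\PP^m$ it is $1/m!$. Our main result has the order of magnitude of Park's theorem and the uniformity of \eqref{tir}.

\begin{thma}
Let $p\ge0$ and $r\ge1$. Let $A$ be an ample line bundle on a Kummer variety of any dimension, in characteristic zero. Then $A^{\otimes n}$ satisfies property $N_p^r$ whenever
\[
n\ \ge\ 10^6\,(r+1)^3\,(p+1)^{\frac1{r+1}} .
\]
\end{thma}

The first case already replaces $p$ by its square root.

\begin{thmb}
If $n\ge 8\cdot10^6\sqrt{p+1}$, then for $1\le i\le p$ the $i$-th syzygies of $K_X$, embedded by $A^{\otimes n}$, are generated in degrees $i+1$ and $i+2$.
\end{thmb}

The exponent in Theorem A is the best possible one. This is part (a) of the next statement, while part (b) gives a better constant for general Kummer varieties.

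\begin{thmc}
Let $p,r\ge0$ and $n\ge1$, and work over $\mathbb C$.
\begin{enumerate}
\item[(a)] Let $X$ be a product of at least $r+2$ elliptic curves, and let $A$ correspond to twice the product principal polarization. If $n\ge2^{r+1}$ and $p+r+2\ge(2n)^{r+1}$, then $A^{\otimes n}$ does not satisfy $N_p^r$.
\item[(b)] If $p+r+3\le(n+1)^{r+1}$, then $A^{\otimes n}$ satisfies $N_p^r$ for the general pair $(K_X,A)$ of any given dimension and polarization type.
\end{enumerate}
\end{thmc}

Let $n_0(p,r)$ be the least integer such that $A^{\otimes n}$ satisfies $N_p^r$ for all $n\ge n_0(p,r)$ and all $(K_X,A)$ in characteristic zero. For $r\ge1$ and $p\ge2^{(r+1)(r+2)}$ the two theorems give
\[
\tfrac12\,p^{\frac1{r+1}}\ <\ n_0(p,r)\ \le\ \bigl\lceil10^6(r+1)^3(p+1)^{\frac1{r+1}}\bigr\rceil .
\]
The factor $10^6(r+1)^3$ has not been optimized, and for small $p$ the bound \eqref{tir} remains the better one. We have not been able to decide whether Theorem C(b) holds for every Kummer variety, and we obtain no new vanishing for $r=0$.

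Theorem A is deduced from a vanishing theorem for kernel bundles on projective space in which the dimension does not appear (Theorem \ref{van}). The deduction follows Raicu's idea of resolving the section ring over a polynomial ring (\cite[Appendix]{Ra}), and the case $n=1$ of \eqref{tir} makes it uniform. The vanishing is proved by showing that a Laplacian is positive, in the tradition of Kostant (\cite{Ko}) and Garland (\cite{Ga}). The new ingredient is the complex on which the Laplacian is taken. We enlarge the evaluation map of forms of degree $d$ by contractible terms in which only $s$ of the $d$ factors are evaluated, and give these terms weights of order $s^{r-1}$. The twists $\OO(s)$ that they carry compensate the negative part of the Bochner formula.

Section 2 collects facts on Koszul cohomology and on symmetric powers of a Hermitian space. Section 3 contains the vanishing theorem, and Section 4 the proofs of Theorems A and C.

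\subsubsection*{Notations}
The ground field is algebraically closed of characteristic zero.
\begin{itemize}
\item[$\diamond$] If a vector space $W$ maps to $H^0(L)$ and generates $L$, then $M_W$ is the kernel of $\ev\colon W\otimes\OO\to L$. We write $M_L$ when $W=H^0(L)$.
\item[$\diamond$] $\pi\colon X\to K_X$ is the quotient map. The sheaf $\OO_{K_X}$ is a direct summand of $\pi_*\OO_X$, and ample line bundles on $K_X$ are globally generated (see \cite[\S2]{Ca}).
\item[$\diamond$] $(m)_i=m(m-1)\cdots(m-i+1)$, with $(m)_0=1$.
\end{itemize}

\section{Background Material}
\subsection{Property $N_p^r$ and Koszul Cohomology}
Put $V=H^0(Z,L)$. For a line bundle $B$, let $K_{p,q}(B;L)$ be the middle homology of
\[
\textstyle\bigwedge^{p+1}V\otimes H^0(B\otimes L^{\otimes q-1})\to\bigwedge^{p}V\otimes H^0(B\otimes L^{\otimes q})\to\bigwedge^{p-1}V\otimes H^0(B\otimes L^{\otimes q+1}).
\]
By \cite{Gr}, property $N_p^r$ means that $K_{i,q}(\OO;L)=0$ for $i\le p$ and $q\ge r+2$. The bundle $\bigwedge^NM_L$ has the right resolution $\bigwedge^NV\otimes\OO\to\bigwedge^{N-1}V\otimes L\to\cdots$. Hence, if the bundles $B\otimes L^{\otimes h}$ with $h\ge0$ have no higher cohomology,
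\begin{equation}\label{kos}
K_{p,j}(B;L)\simeq H^j\bigl(Z,\textstyle\bigwedge^{p+j}M_L\otimes B\bigr)\qquad(j\ge1).
\end{equation}
This group is a direct summand of $H^j(Z,M_L^{\otimes p+j}\otimes B)$.

\subsection{Symmetric Powers of a Hermitian Space}
Let $U$ be a complex Hermitian space of finite dimension at least $2$. Put $\PP=\PP(U)$ and $S^m=\operatorname{Sym}^mU=H^0(\OO_\PP(m))$. We view $S^m$ as the space of symmetric tensors in $U^{\otimes m}$, with the induced Hermitian product. Then $S^{m+x}$ is a subspace of $S^m\otimes S^x$, and multiplication is the orthogonal projection onto it. For $0\le u\le m$, symmetrizing the last $u+x$ tensor factors gives a map
\[
T_u\colon S^m\otimes S^x\longrightarrow S^{m-u}\otimes S^{x+u}.
\]

By Pieri's rule, $S^m\otimes S^x$ is the orthogonal sum of the irreducible representations $\Sigma_i^{m+x}$ of the unitary group with highest weights $(m+x-i,i)$, for $0\le i\le\min(m,x)$. Vectors in the $i$-th summand are said to have \emph{type} $i$. In two sets of orthonormal variables, a highest weight vector of type $i$ is
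\[
h_i^{m,x}=(\mathsf y_1\mathsf z_2-\mathsf y_2\mathsf z_1)^i\,\mathsf y_1^{m-i}\mathsf z_1^{x-i}.
\]
Fix an invariant Hermitian product and a unit highest weight vector in each $\Sigma_i^l$. Let $D_i\colon S^m\otimes S^x\to\Sigma_i^{m+x}$ be the equivariant map sending $h_i^{m,x}/\|h_i^{m,x}\|$ to that vector, and put $D_i=0$ for $i>\min(m,x)$. Exchanging the two sets of variables shows that
\begin{equation}\label{swap}
D_i(f\otimes g)=(-1)^iD_i(g\otimes f).
\end{equation}

\begin{lem}\label{transfer}
For $i\le\min(m,x)$ put $\theta_x(m,u,i)=\dfrac{(m-u)_i\,(x)_i}{(m)_i\,(x+u)_i}$.
\begin{enumerate}
\item[(a)] On $S^m\otimes S^x$ we have $T_u=\sum_i\theta_x(m,u,i)^{1/2}D_i^*D_i$.
\item[(b)] If $i\le m\le x/4$ and $a\ge0$ is an integer, then
\[
\sum_{u=0}^m\binom{u+a}{a}\theta_x(m,u,i)\ \ge\ \binom{m+a+1}{a+1}\Bigl(\frac{3}{4(a+2)}\Bigr)^i .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) We have $T_1=\frac1m\sum\mathsf z_l\,\partial/\partial\mathsf y_l$ and $T_1^*=\frac1{x+1}\sum\mathsf y_l\,\partial/\partial\mathsf z_l$. Both derivations kill $\mathsf y_1\mathsf z_2-\mathsf y_2\mathsf z_1$. So $T_1h_i^{m,x}=\frac{m-i}{m}h_i^{m-1,x+1}$, and $T_1^*T_1$ acts on type $i$ by $\frac{(m-i)(x+1-i)}{m(x+1)}$. The claim follows because $T_u=T_1^u$.

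(b) We have $(x)_i/(x+u)_i\ge(3/4)^i$. Vandermonde's identity gives
\[
\sum_{u=0}^m\binom{u+a}{a}\frac{(m-u)_i}{(m)_i}=\binom{m+a+1}{a+i+1}\Big/\binom mi=\binom{m+a+1}{a+1}\Big/\binom{a+i+1}{i},
\]
and $\binom{a+i+1}{i}\le(a+2)^i$.
\end{proof}

By a \emph{split bundle} we mean a finite sum $\mathcal E=\bigoplus_\nu P_\nu\otimes\OO_\PP(x_\nu)$, where the $P_\nu$ are Hermitian spaces and $x_\nu\ge0$. We form the orthogonal sums $\mathcal E^{(i)}=\bigoplus_\nu P_\nu\otimes\Sigma_i^{x_\nu}$, with $\Sigma_i^x=0$ if $2i>x$. Thus $\mathcal E^{(0)}=H^0(\mathcal E)$.

A morphism $\phi\colon\mathcal E\to\mathcal E'$ of split bundles is a matrix of forms. We define $\phi^{(i)}\colon H^0(\mathcal E)\to\mathcal E'^{(i)}$ by letting an entry $f\colon\OO(x)\to\OO(x+s)$ act as
\[
g\longmapsto\bigl((s)_i/(x)_i\bigr)^{1/2}D_i(f\otimes g)\qquad(g\in S^x),
\]
and as zero if $i>\min(s,x)$. Then $\phi^{(0)}$ is the map induced on global sections. We denote it again by $\phi$, and its adjoint by $\phi^*$. Identity factors in tensor products are omitted.

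\begin{lem}\label{exchange}
Let $\phi\colon\mathcal E\to\mathcal E'$ and $\psi\colon\mathcal F\to\mathcal F'$ be morphisms of split bundles. For $g\in H^0(\mathcal E'\otimes\mathcal F)$ and $h\in H^0(\mathcal E\otimes\mathcal F')$,
\[
\langle\phi^*g,\psi^*h\rangle=\sum_{i\ge0}(-1)^i\langle\psi^{(i)}g,\phi^{(i)}h\rangle .
\]
\end{lem}
\begin{proof}
By sesquilinearity we may assume that $\phi\in S^s$, $\psi\in S^u$, $g\in S^{x+s}$ and $h\in S^{x+u}$. The left-hand side is the scalar product of $g\otimes\psi$ and $\phi\otimes h$ in $U^{\otimes(s+x+u)}$, so it equals $\langle T_x(g\otimes\psi),\phi\otimes h\rangle$. By Lemma \ref{transfer}(a) this is
\[
\sum_i\Bigl(\frac{(s)_i(u)_i}{(x+s)_i(x+u)_i}\Bigr)^{1/2}\langle D_i(g\otimes\psi),D_i(\phi\otimes h)\rangle .
\]
Now apply \eqref{swap}.
\end{proof}

\section{Multiplication Maps on Projective Spaces}
This section is devoted to the following result.

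\begin{thm}\label{van}
Let $j\ge2$ and $t\ge1$ be integers. On a projective space $\PP$ of any dimension,
\[
H^j\bigl(\PP,M_{\OO(n)}^{\otimes N}(b)\bigr)=0\qquad\text{if}\quad n\ge6jt,\quad b\ge2\cdot10^5j^3t,\quad N\le j\,t^j .
\]
\end{thm}

Everything in the statement is defined over $\mathbb Q$, so we may work over $\mathbb C$ with $\PP=\PP(U)$ as above. Throughout the section we put $d=jt$ and assume $b\ge2\cdot10^5j^2d$.

\subsection{A Weighted Complex}
Set
\[
\lambda=1-\frac{j}{100d},\qquad v_s=\binom{s+j-1}{j-1}\lambda^s,\qquad w_0=1,\qquad w_s=\frac{\delta v_s}{s}\quad(1\le s\le d),
\]
where $\delta>0$ is chosen so that $w_1+\dots+w_d=20$. Note that
\begin{equation}\label{rec}
(s+1)v_{s+1}=\lambda(s+j)v_s,\qquad (s+j)v_s=j\binom{s+j}{j}\lambda^s .
\end{equation}

\begin{lem}\label{weights}
We have $\delta\le20d/t^j$ and $\sum_ssw_s\ge9d$.
\end{lem}
\begin{proof}
Bernoulli's inequality gives $\lambda^d\ge0.99^j$. Since $j^j/j!\ge2^{j-1}$,
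\[
\sum_{s=1}^dv_s\ge\lambda^d\Bigl(\binom{d+j}{j}-1\Bigr)\ge0.99^j\,\frac{d^j}{j!}\ge t^j .
\]
As $\delta\sum_{s=1}^dv_s=\sum sw_s\le20d$, the first claim follows.

Put $\kappa=1-\frac1{50d}$ and write $w_s=\varphi_s\,\frac{s+1}{s}\kappa^s$ for $1\le s\le d$. Then $\varphi_{s+1}/\varphi_s=\frac{s+j}{s+2}\cdot\frac\lambda\kappa\ge1$, because $\frac{s+2}{s+j}\le1-\frac{j-2}{2d}\le\frac\lambda\kappa$. Chebyshev's sum inequality therefore gives
\[
\frac{\sum_{s\ge1} sw_s}{\sum_{s\ge1} w_s}\ \ge\ \frac{\sum_{s=1}^d(s+1)\kappa^s}{\sum_{s=1}^d\frac{s+1}{s}\kappa^s}\ \ge\ \frac{0.98\,d(d+3)/2}{d+1+\log d}.
\]
Since $1+\log d\le\log20+d/20\le3+d/20$, the last term is at least $0.98\,d/2.1>0.45\,d$.
\end{proof}

The inclusion $S^d\subset S^{d-s}\otimes S^s$ defines a morphism $S^d\otimes\OO\to S^{d-s}\otimes\OO(s)$. It induces $T_s$ on the sections of every nonnegative twist, and we call it $T_s$ as well. Consider the complex $\mathcal S$, in degrees $0$ and $1$, given by
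\[
\sigma\colon\bigoplus_{s=0}^dS^{d-s}\otimes\OO(s)\longrightarrow\bigoplus_{s=1}^dS^{d-s}\otimes\OO(s),\qquad \sigma(g)_s=g_s-\sqrt{w_s}\,T_sg_0 .
\]
The map $\sigma$ is surjective, and $g\mapsto g_0$ identifies its kernel with $S^d\otimes\OO$. On this kernel the morphism
\[
\varepsilon\colon\mathcal S^0\to\OO(d),\qquad\varepsilon(g)=\sum_{s=0}^d\sqrt{w_s/21}\;\ev(g_s),
\]
is $\sqrt{21}$ times the evaluation map.

Let $\mathcal P$ be the complex obtained from $\mathcal S^{\otimes6}$ by adding the term $\OO(6d)$ in degree $1$ and the component $\tau=\varepsilon^{\otimes6}\colon(\mathcal S^0)^{\otimes6}\to\OO(6d)$ to the differential. It is a right resolution of $M_W$, where $W=(S^d)^{\otimes6}$ maps to $S^{6d}$ by multiplication. Similarly $\mathcal Q=[\,\ev\colon U\otimes\OO(1)\to\OO(2)\,]$ is a right resolution of $M_U(1)$. Put
\[
\mathcal C=\mathcal P^{\otimes N_1}\otimes\mathcal Q^{\otimes N_2}\otimes\OO(b).
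\]
Its terms are split bundles, so the complex $H^0(\mathcal C^\bullet)$ computes the cohomology of
\begin{equation}\label{bundle}
M_W^{\otimes N_1}\otimes M_U(1)^{\otimes N_2}\otimes\OO(b).
\end{equation}

Expanding all tensor products, we write $\mathcal C=\bigoplus_\nu P_\nu\otimes\OO(y_\nu)$ and call the indices $\nu$ \emph{states}. The components of a section $\xi$ are denoted $\xi_\nu$. The differential is a sum $\partial=\sum_\alpha\partial_\alpha$ of \emph{arrows}, which include the usual signs: $6N_1$ of kind $\sigma$, $N_1$ of kind $\tau$, and $N_2$ of kind $\ev$.

An arrow \emph{starts} (respectively \emph{ends}) at $\nu$ if the corresponding tensor factor of $\nu$ belongs to its source (respectively its target). When a copy of $\mathcal P$ is in its term $\OO(6d)$, its six arrows of kind $\sigma$ do neither. Thus exactly $l$ arrows end at a state of degree $l$.

If $\alpha$ is of kind $\sigma$ and starts at $\nu$, we write $s_\alpha(\nu)=s$ when the corresponding factor of $\nu$ is $S^{d-s}\otimes\OO(s)$. If $\alpha$ is of kind $\ev$ and starts at $\nu$, we put $s_\alpha(\nu)=1$. In all other cases $s_\alpha(\nu)=0$. Then
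\begin{equation}\label{twist}
y_\nu\ge b+\sum_\alpha s_\alpha(\nu).
\end{equation}

\subsection{A Bochner Inequality}
For $\xi\in H^0(\mathcal C^j)$ and an arrow $\alpha$, put
\[
R_\alpha(\xi)=\|\partial_\alpha^{(1)}\xi\|^2+j\sum_{i\ge2}\|\partial_\alpha^{(i)}\xi\|^2 .
\]

\begin{prop}\label{bochner}
$\displaystyle\|\partial\xi\|^2+\|\partial^*\xi\|^2\ \ge\ j\|\xi\|^2+\sum_\alpha\bigl(\|\partial_\alpha\xi\|^2-R_\alpha(\xi)\bigr)$.
\end{prop}
\begin{proof}
We claim that for $\alpha\ne\beta$
\begin{equation}\label{cross}
\langle\partial_\beta\xi,\partial_\alpha\xi\rangle+\langle\partial_\alpha^*\xi,\partial_\beta^*\xi\rangle=\sum_{i\ge1}(-1)^{i+1}\langle\partial_\beta^{(i)}\xi,\partial_\alpha^{(i)}\xi\rangle .
\end{equation}
If the arrows act on different tensor factors, this is Lemma \ref{exchange}, with one extra sign because both arrows have degree one. This covers two arrows of kind $\sigma$ in the same copy of $\mathcal P$, since they only involve its summand $\mathcal S^{\otimes6}$.

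There remains the case of $\tau$ and an arrow $\sigma$ in the same copy of $\mathcal P$. They never end at the same state, so it is enough to check that $\sigma\tau^*=0$. For $h\in S^{x+6d}$, the component of $\tau^*h$ of index $(s_1,\dots,s_6)$ is the symmetric tensor $h$ itself, multiplied by $\prod_l\sqrt{w_{s_l}/21}$. Symmetrization does not change $h$, hence $\sigma\tau^*h=0$. This proves \eqref{cross}.

The same description shows that $\tau^*$ is an isometry. So is $\ev^*$. Also $\|\sigma^*h\|\ge\|h\|$, because $(\sigma^*h)_s=h_s$ for $s\ge1$. As $j$ arrows end at each state of degree $j$, we get $\sum_\alpha\|\partial_\alpha^*\xi\|^2\ge j\|\xi\|^2$.

Now sum \eqref{cross} over $\alpha\ne\beta$. The contribution of $i=1$ is
\[
\Bigl\|\sum_\alpha\partial_\alpha^{(1)}\xi\Bigr\|^2-\sum_\alpha\|\partial_\alpha^{(1)}\xi\|^2\ \ge\ -\sum_\alpha\|\partial_\alpha^{(1)}\xi\|^2 .
\]
For $i\ge2$, at most $j+1$ of the vectors $\partial_\alpha^{(i)}\xi$ have a nonzero component at any given state. The contribution of $i$ therefore has absolute value at most $j\sum_\alpha\|\partial_\alpha^{(i)}\xi\|^2$.
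\end{proof}

\subsection{The Error Terms}
Define positive numbers
\[
\chi(s,0)=\tfrac54d-s,\qquad\chi(s,\rho)=\chi_\rho=\frac{jd}{2100}\,(3j)^{-\rho}\quad(\rho\ge1).
\]
For fixed $0\le s\le d$ they decrease with $\rho$. If $\alpha$ is of kind $\sigma$, put
\[
X_\alpha(\xi)=\sum_{\nu}\sum_{\rho\ge0}\frac{\chi(s_\alpha(\nu),\rho)}{y_\nu}\,\|\xi_{\nu,\rho}\|^2 .
\]
Here $\nu$ runs over the states at which $\alpha$ starts, and $\xi_{\nu,\rho}$ is the component of $\xi_\nu$ of type $\rho$ in the two factors $S^{d-s_\alpha(\nu)}\otimes S^{y_\nu}$.

\begin{lem}\label{tau}
If $\beta$ is of kind $\tau$ and $\alpha_1,\dots,\alpha_6$ are the other arrows in its copy of $\mathcal P$, then $R_\beta\le X_{\alpha_1}+\dots+X_{\alpha_6}$.
\end{lem}
\begin{proof}
Let $\beta$ start at $\nu$. Put $y=y_\nu$, $s_l=s_{\alpha_l}(\nu)$, $m_l=d-s_l$ and $m=\sum m_l\le6d$. On
\[
S^{m_1}\otimes\dots\otimes S^{m_6}\otimes S^y
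\]
let $\Pi_i$ be the projection onto the isotypic component of $\Sigma_i^{m+y}$. Let $Q_{l,\rho}$ be the projection onto type $\rho$ in the factors $S^{m_l}\otimes S^y$.

The restriction of $\partial_\beta^{(i)}$ to this state is $\pm\prod_l\sqrt{w_{s_l}/21}$ times an equivariant map to $\Sigma_i^{m+y}$ of norm at most $(m/y)^{i/2}$. The squares of these coefficients add up to $1$ as $(s_1,\dots,s_6)$ varies. The Cauchy--Schwarz inequality thus gives $\|\partial_\beta^{(i)}\xi\|^2\le\sum_\nu(m/y)^i\|\Pi_i\xi_\nu\|^2$, and it suffices to prove
\begin{equation}\label{op}
m\Pi_1+jm\sum_{i\ge2}(m/y)^{i-1}\Pi_i\ \le\ \sum_{l,\rho}\chi(s_l,\rho)\,Q_{l,\rho}.
\end{equation}
Both sides are equivariant and the right-hand side is positive, so we may check this on the image of each $\Pi_i$ with $i\ge1$. By Pieri's rule $Q_{l,\rho}$ vanishes there for $\rho>i$.

For $i\ge2$ the right-hand side is then at least $6\chi_i$. The left-hand side is at most $6jd\,(3\cdot10^{-5}j^{-2})^{i-1}$, which is smaller.

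For $i=1$ we have $Q_{l,0}=1-Q_{l,1}$, so the right-hand side is at least $m+\frac32d-\frac54d\sum_lQ_{l,1}$. It remains to see that $\sum_lQ_{l,1}\le\frac65$ on highest weight vectors. They lie in the space of weight $(m+y-1,1)$. This space has an orthonormal monomial basis consisting of $e_0$, where the second variable occurs in $S^y$, and of vectors $e_l$ for $m_l>0$, where it occurs in $S^{m_l}$. On it $Q_{l,1}$ is zero if $m_l=0$, and otherwise is the projection onto the unit vector
\[
(\sqrt y\,e_l-\sqrt{m_l}\,e_0)/\sqrt{y+m_l}.
\]
The mutual scalar products of these vectors lie between $0$ and $d/y$. Hence $\sum_lQ_{l,1}\le1+5d/y\le\frac65$.
\end{proof}

The choice of the weights was made with the next lemma in mind.

\begin{lem}\label{sigma}
If $\alpha$ is of kind $\sigma$, then
\[
R_\alpha(\xi)+X_\alpha(\xi)\ \le\ \|\partial_\alpha\xi\|^2+j\sum_\nu\frac{s_\alpha(\nu)+\delta}{y_\nu}\,\|\xi_\nu\|^2 .
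\]
\end{lem}
\begin{proof}
Only the states at which $\alpha$ starts matter. Fixing an orthonormal basis of the other tensor factors, we reduce to a vector $g=(g_s)\in\bigoplus_{s=0}^dS^{d-s}\otimes S^{x+s}$, for some $x\ge b$. All the forms involved are invariant, so we may assume that the $g_s$ have the same type $\rho\le d$.

Let $f\in S^d\otimes S^x$ be a unit vector of type $\rho$ with $g_0=\|g_0\|f$. Put
\[
\theta_s=\|T_sf\|^2=\theta_x(d,s,\rho).
\]
View $f$ in $S^{d-s}\otimes(S^s\otimes S^x)$, and let $p_s(i)$ be the squared norm of its component of type $i$ in the last two factors. By Lemma \ref{transfer}(a),
\begin{equation}\label{ptheta}
\theta_u=\sum_{i=0}^sp_s(i)\,\theta_x(s,u,i)\qquad(0\le u\le s).
\end{equation}
The identity components of $\sigma$ do not contribute to $\sigma^{(i)}$ for $i\ge1$. Hence $xR_\alpha(g)\le(L_1+L_2)\|g_0\|^2$, where
\[
L_1=\sum_{s=1}^dsw_s\,p_s(1),\qquad L_2=jx\sum_{s=1}^dw_s\sum_{i\ge2}(s/x)^ip_s(i).
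\]
Put $z_s=js-\chi(s,\rho)$, so that $|z_s|\le jd$. For $\eta>-1$ and any vectors $a,a'$ one has $\|a-a'\|^2+\eta\|a\|^2\ge\frac{\eta}{1+\eta}\|a'\|^2$. We apply this with $a=g_s$, $a'=\sqrt{w_s}\,T_sg_0$ and $\eta=z_s/(x+s)$. It shows that the lemma follows from
\begin{equation}\label{goal}
G:=j\delta-\chi(0,\rho)+\sum_{s=1}^dw_s\theta_s\,\frac{xz_s}{x+s+z_s}\ \ge\ L_1+L_2 .
\end{equation}

\smallskip
\textit{Case $\rho=0$.} Here $\theta_s=1$ and $L_1=L_2=0$. We have $z_s\ge3s-\frac54d$ and
\[
\frac{xz_s}{x+s+z_s}=z_s-\frac{z_s(s+z_s)}{x+s+z_s}\ge z_s-\frac{2j^2d^2}{x}.
\]
Lemma \ref{weights} gives $G\ge-\frac54d+27d-25d-40j^2d^2/x>0$.

\smallskip
\textit{Case $\rho\ge1$.} Now $\theta_0=1$ and $\theta_d=0$. We compare all terms with
\[
F=j\delta\sum_{s=0}^dv_s\theta_s\qquad\text{and}\qquad\Gamma=\delta\sum_{s=0}^d(s+j)v_s\theta_s .
\]
The function $z\mapsto xz/(x+s+z)$ has derivative at most $2$ for $|z|\le jd$, and its value at $js$ is at least $js-j(j+1)s^2/x$. Therefore
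\begin{equation}\label{G}
G\ \ge\ F-\frac{j(j+1)}{x}\,\Gamma-41\chi_\rho .
\end{equation}

Taking $u=s$ and $u=s-1$ in \eqref{ptheta} gives $p_s(1)=s\bigl(1+\frac{s-1}{x}\bigr)(\theta_{s-1}-\theta_s)$. With $c_s=sv_s\bigl(1+\frac{s-1}x\bigr)$, summation by parts yields $L_1=\delta\sum_{s=0}^d(c_{s+1}-c_s)\theta_s$. By \eqref{rec},
\[
c_{s+1}-c_s\le v_s\Bigl(j+\frac{(j+1)s}{x}-(1-\lambda)(s+j)\Bigr),
\]
so that
\begin{equation}\label{L1}
L_1\ \le\ F+\frac{j+1}{x}\,\Gamma-\frac{j}{100d}\,\Gamma .
\end{equation}

Next, \eqref{ptheta} and Lemma \ref{transfer}(b) with $a=2j$ give
\[
\sum_{u=0}^s\binom{u+2j}{2j}\theta_u\ \ge\ \binom{s+2j+1}{2j+1}\sum_i(4j)^{-i}p_s(i).
\]
For $i\ge2$ we have $(s/x)^i\le(4js/x)^2(4j)^{-i}$. For $u\le s$ we have $s^2w_s\le\delta j\binom{s+j}{j}\lambda^u$. Consequently
\[
L_2\ \le\ \frac{16j^3}{x}\sum_{u=0}^d\delta j\lambda^u\theta_u\binom{u+2j}{2j}\sum_{s=u}^d\binom{s+j}{j}\Big/\binom{s+2j+1}{2j+1}.
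\]
If $\gamma_s=\binom{s+j}{j}/\binom{s+2j}{2j}$, the general term of the inner sum is $\frac{2j+1}{j}(\gamma_s-\gamma_{s+1})$. That sum is thus at most $\frac52\gamma_u$, and \eqref{rec} gives
\begin{equation}\label{L2}
L_2\ \le\ \frac{40j^3}{x}\,\Gamma .
\end{equation}
Since $x\ge2\cdot10^5j^2d$, the inequalities \eqref{G}, \eqref{L1} and \eqref{L2} combine to
\[
G-L_1-L_2\ \ge\ \Bigl(\frac j{100d}-\frac{42j^3}{x}\Bigr)\Gamma-41\chi_\rho\ \ge\ \frac{j}{200d}\,\Gamma-41\chi_\rho .
\]

Finally we bound $\Gamma$ from below. Both $\lambda^s$ and $\theta_s$ are nonincreasing in $s$. Chebyshev's sum inequality with the weights $\binom{s+j}{j}$, followed by Lemma \ref{transfer}(b) with $a=j$, gives
\[
\Gamma\ \ge\ (3j)^{-\rho}\,\delta\sum_{s=0}^d(s+j)v_s\ \ge\ (3j)^{-\rho}\sum_{s=1}^ds^2w_s .
\]
By Lemma \ref{weights} and Cauchy--Schwarz, $\sum s^2w_s\ge(9d)^2/20\ge4d^2$. Hence $\frac j{200d}\Gamma\ge42\chi_\rho$, and \eqref{goal} holds.
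\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
Let $N_1\le jt^j$ and $\xi\in H^0(\mathcal C^j)$. If $\alpha$ is of kind $\ev$, then $\partial_\alpha^{(i)}=0$ for $i\ge2$, and $R_\alpha(\xi)\le\sum_\nu s_\alpha(\nu)\|\xi_\nu\|^2/y_\nu$. Insert this and Lemmas \ref{tau} and \ref{sigma} into Proposition \ref{bochner}. Using \eqref{twist} we find
\[
\|\partial\xi\|^2+\|\partial^*\xi\|^2\ \ge\ j\sum_\nu\frac{y_\nu-\sum_\alpha s_\alpha(\nu)-6N_1\delta}{y_\nu}\|\xi_\nu\|^2\ \ge\ j\sum_\nu\frac{b-6N_1\delta}{y_\nu}\|\xi_\nu\|^2 .
\]
By Lemma \ref{weights}, $6N_1\delta\le120jd<b$. So there is no nonzero harmonic vector in degree $j$, and the bundle \eqref{bundle} has no $H^j$.

Now let $W'=W\otimes U^{\otimes(n-6d)}$. Multiplication maps $W'$ onto $S^n$, so $M_{\OO(n)}$ is a direct summand of $M_{W'}$. Evaluate first $W$, and then the factors $U$ one at a time. This filters $M_{W'}$ with graded pieces that are sums of copies of $M_W$ and of $M_U(a)$ with $a\ge1$. Thus $M_{W'}^{\otimes N}(b)$ is filtered by sums of bundles of the form \eqref{bundle}, with $N_1\le N$ and possibly larger values of $b$. The theorem follows.
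\end{proof}

\section{Syzygies of Kummer Varieties}
The proof of Theorem A has two steps. A third step proves Theorem C.

\medskip
\noindent\textbf{Step 1:} \textit{Reduction to projective space.}

\begin{prop}\label{reduction}
Let $A$ be an ample and globally generated line bundle on a projective variety. Suppose that, for some integer $c\ge0$, the minimal resolution of $R_A$ satisfies $a_{il}\le c(i+1)$ for all $i$ and $l$. If $r\ge1$ and
\[
n\ge c+4\cdot10^5(r+1)^3(p+1)^{\frac1{r+1}},
\]
then $A^{\otimes n}$ satisfies $N_p^r$.
\end{prop}
\begin{proof}
Put $j=r+1$ and $t=\lceil(p+1)^{1/j}\rceil$. Then $n-c\ge2\cdot10^5j^3t$ and $p+j\le jt^j$. Let $U=H^0(A)$ and $S=S_A$. For a graded $S$-module $P$, let $H_k(P)_m$ be the $k$-th homology of the Koszul complex with terms $\bigwedge^kS^n\otimes P_{m-kn}$. By \eqref{kos} and Theorem \ref{van}, applied on $\PP(U)$ with $B=\OO(m-(k+j)n)$,
\begin{equation}\label{free}
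H_k(S)_m=0\qquad\text{if }k\le p\text{ and }m-kn\ge(j+1)n-c .
\end{equation}
Fix $k\le p$ and $q\ge j+1$, and let $m=(k+q)n$. For $0\le i\le k$ we have
\[
(m-a_{il})-(k-i)n\ \ge\ (q+i)n-c(i+1)\ \ge\ qn-c .
\]
So $H_{k-i}(E_i)_m=0$ by \eqref{free}. Chasing through the resolution $E_\bullet$ gives $H_k(R_A)_m=0$.

Let $V'$ be the image of $S^n$ in $V=H^0(A^{\otimes n})$. The Koszul complex of $V'$ on $R_{A^{\otimes n}}$ is a direct summand of that of $S^n$. It is therefore exact at $\bigwedge^kV'\otimes H^0(A^{\otimes qn})$ for all $k\le p$ and $q\ge r+2$. The Koszul complex of $V$ has a filtration whose graded pieces are that of $V'$, tensored with $\bigwedge^i(V/V')$ and with the index $k$ shifted by $i$. Hence $K_{k,q}(\OO;A^{\otimes n})=0$ for $k\le p$ and $q\ge r+2$.
\end{proof}

\noindent\textbf{Step 2:} \textit{The uniform bound.}

\begin{proof}[Proof of Theorem A]
By \eqref{tir} with $n=1$, any ample line bundle $A$ on $K_X$ satisfies $N_i^{i+1}$ for every $i\ge0$. This says that $a_{il}\le2i+2$. So Proposition \ref{reduction} applies with $c=2$.
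\end{proof}

\noindent\textbf{Step 3:} \textit{Products of elliptic curves.}

Let $X=C_1\times\dots\times C_g$ be a product of elliptic curves, and let $f\colon K_X\to(\PP^1)^g$ be induced by the double covers $C_l\to\PP^1$. Put $A=f^*\OO(d_1,\dots,d_g)$ with all $d_l\ge1$, and $L=A^{\otimes n}$. The filtration in the next proof is the one for products of projective lines in \cite[\S3]{Pk}. See also \cite{ORS} for the exponential vanishing range of Segre embeddings.

\begin{lem}\label{product}
Let $B=f^*\OO(b_1,\dots,b_g)$ with all $b_l\ge c>0$. If $c+nN<c(n+1)^j$, then $H^j\bigl(X,\pi^*(M_L^{\otimes N}\otimes B)\bigr)=0$.
\end{lem}
\begin{proof}
Let $W=\bigotimes_lH^0(\OO_{\PP^1}(nd_l))\subset H^0(L)$. The quotient $M_L/M_W$ is trivial. Evaluating the factors of $W$ one at a time filters $M_W$ by sums of copies of
\[
F_l=f^*\OO(nd_1,\dots,nd_{l-1},-1,0,\dots,0),\qquad1\le l\le g .
\]
Suppose that $\pi^*(B\otimes\bigotimes_lF_l^{\otimes m_l})$ has nonzero $H^j$, where $\sum m_l\le N$. Put $y_l=c+n(m_{l+1}+\dots+m_g)$. The degree of this bundle on $C_l$ is at least $2(y_l-m_l)$. By the K\"unneth formula, $m_l\ge y_l$ for at least $j$ indices $l$. For these indices $y_{l-1}=y_l+nm_l\ge(n+1)y_l$. Therefore $c+nN\ge y_0\ge c(n+1)^j$, a contradiction.
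\end{proof}

\begin{proof}[Proof of Theorem C]
(a) Take all $d_l=1$ and put $j=r+1$. Let $Y$ be a general fibre of the projection from $K_X$ to the last $g-j$ copies of $\PP^1$. It is a disjoint union of copies of $C_1\times\dots\times C_j$. Let $Y_0$ be one of them.

The image $W_0$ of $H^0(L)$ in $H^0(L|_{Y_0})$ has dimension $N+1$, with $j\le N\le(2n)^j-1$. The bundle $M_{W_0}$ is a direct summand of $M_L|_{Y_0}$, and $\bigwedge^NM_{W_0}\otimes L\simeq\OO_{Y_0}$. Hence $H^j(Y,\bigwedge^NM_L\otimes L)\ne0$.

Since $n\ge2^j$, we have
\[
n-1+nN<n(2n)^j\le n^{j+2}\le(n-1)(n+1)^{j+1}.
\]
Tensor the Koszul resolution of $\OO_Y$ with $\bigwedge^NM_L\otimes L$. By Lemma \ref{product} with $c=n-1$, its terms have no cohomology in degrees greater than $j$. So $H^j(K_X,\bigwedge^NM_L\otimes L)$ surjects onto $H^j(Y,\bigwedge^NM_L\otimes L)$. By \eqref{kos} with $B=L$, we get $K_{N-j,\,j+1}(\OO;L)\ne0$. As $N-j\le(2n)^{r+1}-r-2\le p$, property $N_p^r$ fails.

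(b) The hypothesis implies $k+j+1<(n+1)^j$ for $k\le p$ and $j\ge r+1$. On a product of elliptic curves, Lemma \ref{product} with $c=n$ then gives
\begin{equation}\label{open}
H^j\bigl(X,\pi^*(M_L^{\otimes k+j}\otimes L)\bigr)=0\qquad(k\le p,\ \ r+1\le j\le g).
\end{equation}
Every component of a fine moduli space of abelian varieties of type $(d_1,\dots,d_g)$ with level structure contains such products. On the universal family, the pullback of the Poincar\'e bundle by the graph of the polarization restricts to $\pi^*A$ on each fibre. The even sections of its $n$-th power form a vector bundle on the base, so the bundles $\pi^*M_L$ form a family. By semicontinuity \eqref{open} holds for the general member, and \eqref{kos} gives property $N_p^r$.
\end{proof}

\end{document}
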